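\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{them}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cla}[dfn]{Claim}
\newtheorem{Que}[dfn]{Question}
\newtheorem{Cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}_{p}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{c_{1}^{\mathrm{ECH}}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ECH}{\mathrm{ECH}}

\begin{document}
\pagestyle{plain}

\title[]{Global surfaces of section in all dynamically convex lens spaces and the first ECH spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
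Hofer, Wysocki and Zehnder proved that a dynamically convex Reeb flow on $S^{3}$ has a global surface of section of disk type. This was extended to $L(p,1)$ by Hryniewicz--Salom\~ao and Schneider, and to non-degenerate flows on $L(p,p-1)$ by Shibata. We prove it for every dynamically convex contact form on every lens space $L(p,q)$, with no non-degeneracy assumption. For all dynamically convex forms on $L(p,p-1)$ we give an exact formula for the first ECH spectrum in terms of the periods of binding orbits. For non-degenerate strictly convex forms on any $L(p,q)$ we show that the first ECH spectrum is the least area of a planar open book adapted to the flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $\lambda$ be a contact form on a closed three-manifold, with Reeb vector field $X_{\lambda}$ and contact structure $\xi=\mathrm{Ker}\lambda$. By an orbit we mean a periodic orbit of $X_{\lambda}$. We write $A(\gamma)=\int_{\gamma}\lambda$ for the action of an orbit $\gamma$, and $\gamma^{k}$ for its $k$-fold cover.

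Fix coprime integers $p>q\geq 1$. Let $G\subset U(2)$ be the group generated by $\mathrm{diag}(e^{2\pi i/p},e^{2\pi iq/p})$, and put $Y=L(p,q)=S^{3}/G$. The form $\lambda_{0}=\frac12\sum_{j}(x_{j}dy_{j}-y_{j}dx_{j})$ induces a contact form $\lambda_{p,q}$ on $Y$, with kernel $\xi_{\mathrm{std}}$. We consider contact forms $\lambda=f\lambda_{p,q}$ with $f>0$. The lift $(S^{3},\tilde\lambda)$ of such a form is the boundary of a $G$-invariant star-shaped domain $W\subset\C^{2}$. We call $\lambda$ \emph{strictly convex} if $\partial W$ has positive definite second fundamental form.

\begin{dfn}[\cite{HWZ2}]
The form $\lambda$ is dynamically convex if each contractible orbit has Conley--Zehnder index at least $3$ in a trivialization of $\xi$ extending over a spanning disk.
\end{dfn}

Strict convexity implies dynamical convexity \cite{HWZ2}. A dynamically convex form on a lens space is universally tight, so nothing is lost by assuming that it defines the standard contact structure (see \cite[\S1.2]{HS}).

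\begin{dfn}
A simple orbit $\gamma$ is $p$-unknotted if $\gamma^{p}$ bounds an immersed disk whose interior is embedded in $Y\setminus\gamma$. Its self-linking number $\slk(\gamma)$ is $p^{-2}$ times the intersection number of this disk with the push-off of $\gamma^{p}$ by a non-vanishing section of $\xi$ over the disk. We let $\Sp$ be the set of $p$-unknotted orbits with $\slk=-1/p$. A Hopf link is a pair $\gamma_{1},\gamma_{2}\in\Sp$ whose preimages form a positive Hopf link in $S^{3}$.
\end{dfn}

A global surface of section is a compact immersed surface bounded by orbits, whose interior is embedded, transverse to $X_{\lambda}$, and met by every other trajectory in the future and in the past. The set $\Sp$ matters because of the following result.

\begin{them}[{\cite[Corollary 1.8]{HS}}]\label{thm:HS}
If $\lambda$ is dynamically convex, each $\gamma\in\Sp$ is the binding of a rational open book whose pages are disks bounded by $\gamma^{p}$ and are global surfaces of section.
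\end{them}

Shibata asked the following question in \cite{Sh1} and again in \cite{Sh2}.

\begin{Que}\label{que:exist}
Is $\Sp$ non-empty for every dynamically convex form on every $L(p,q)$?
\end{Que}

The answer is known to be positive for $S^{3}$ by Hofer, Wysocki and Zehnder \cite{HWZ2}, for $L(2,1)$ by Hryniewicz and Salom\~ao \cite{HS}, and for $L(p,1)$ by Schneider \cite{Sch}. Using embedded contact homology (ECH) and its first spectral invariant $\cE$, Shibata obtained the next result. On $L(p,p-1)$ the bundle $\xi_{\mathrm{std}}$ is trivial, and $\mu$ denotes the Conley--Zehnder index in a global trivialization.

\begin{them}[\cite{Sh1}]\label{thm:Sh}
Let $\lambda$ be a form on $L(p,p-1)$. Assume that $\lambda$ is non-degenerate and dynamically convex, or that it is strictly convex and $p\in\{2,3,4,6\}$. Then some $\gamma\in\Sp$ has $\mu(\gamma)=1$ and $2A(\gamma)\leq\cE(L(p,p-1),\lambda)$. For $p=2$, equality holds for the shortest orbit in $\mathcal S_2$ with $\mu=1$.
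\end{them}

Exact formulas for $\cE$ are known in two further cases. Hryniewicz, Hutchings and Ramos \cite{HHR} showed that on a dynamically convex $S^{3}$ it is the least action of an unknotted orbit with $\slk=-1$. Shibata \cite{Sh2} proved an analogous formula on $L(3,1)$ for forms which are strictly convex, or non-degenerate and dynamically convex.

\subsection{Main results}
Near a simple orbit we use positively oriented coordinates $(t,z)\in\R/\Z\times\C$, with $t$ proportional to time along the orbit $\{z=0\}$. We write $z=re^{2\pi i\varphi}$.

\begin{dfn}\label{def:ob}
An open book adapted to $\lambda$ consists of a link $B=\bigcup_{i}B_{i}$ of simple orbits and a fibration $\theta:Y\setminus B\to\R/\Z$ with connected fibers, called pages, such that
\begin{itemize}
\item[(1).] $d\theta(X_{\lambda})>0$, and
\item[(2).] in suitable coordinates near $B_{i}$, $\theta=m_{i}\varphi+n_{i}t$ with integers $m_{i}>0$ and $n_{i}$.
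\end{itemize}
It is planar if the pages have genus zero. Its area is the $d\lambda$-area $\sum_{i}m_{i}A(B_{i})$ of a page.
\end{dfn}

\begin{them}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(A).] Every dynamically convex form $\lambda=f\lambda_{p,q}$ on every $L(p,q)$ has a Hopf link $\gamma_{1},\gamma_{2}\in\Sp$ with $pA(\gamma_{1})\leq\pi\max f$. In particular, each of $\gamma_{1}^{p}$ and $\gamma_{2}^{p}$ bounds a global surface of section of disk type.
\item[(B).] For every dynamically convex form $\lambda$ on $Y=L(p,p-1)$,
\[
\cE(Y,\lambda)=\min\Big(\{pA(\gamma)\mid\gamma\in\Sp\}\cup\{A(\gamma_{1})+A(\gamma_{2})\mid\gamma_{1},\gamma_{2}\text{ a Hopf link}\}\Big).
\]
The minimum is attained by an orbit, or by a pair of orbits, with $\mu=1$.
\item[(C).] For every non-degenerate strictly convex form $\lambda$ on every $L(p,q)$, the number $\cE(L(p,q),\lambda)$ is the minimum of the areas of the planar open books adapted to $\lambda$.
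\end{itemize}
\end{them}

Part (A) answers Question \ref{que:exist} completely. The upper bounds in (B) and (C) come from a result that needs no convexity.

\begin{them}\label{thm:upper}
For any form $\lambda=f\lambda_{p,q}$, the area of any planar open book adapted to $\lambda$ is at least $\cE(L(p,q),\lambda)$.
\end{them}

Part (B) removes the extra hypotheses from Theorem \ref{thm:Sh}.

\begin{Cor}\label{cor:main}
Let $\lambda$ be any dynamically convex form on $Y=L(p,p-1)$. Then some $\gamma\in\Sp$ has $\mu(\gamma)=1$ and $2A(\gamma)\leq\cE(Y,\lambda)$, and
\[
\cE(S^{3},\tilde\lambda)\leq\tfrac{p}{2}\,\cE(Y,\lambda).
\]
If $p=2$, then $\cE(Y,\lambda)=2\min_{\gamma\in\mathcal{S}_{2}}A(\gamma)$.
\end{Cor}
\begin{proof}[\bf Proof of Corollary \ref{cor:main}]
Let $\gamma$ be the shortest orbit in a minimizer with $\mu=1$ given by Theorem \ref{thm:main} (B). This gives the first and the last assertion. The preimage of $\gamma$ is unknotted with $\slk=-1$ (Lemma \ref{lem:lift}), so $\cE(S^{3},\tilde\lambda)\leq pA(\gamma)$ by \cite{HHR}.
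\end{proof}

Parts (B) and (C) suggest a common generalization, which we do not prove.

\begin{Que}
Does Theorem \ref{thm:main} (C) hold for every dynamically convex form on every $L(p,q)$?
\end{Que}

\begin{rem}
The proof of (B) shows that the answer is positive when $q=p-1$. For other $q$, two ingredients are missing. We obtain the index bound of Lemma \ref{lem:star} only from strict convexity, and we do not control the limits of general planar open books.
\end{rem}

\subsection{Idea and outline of this paper}
For (A) we stretch the neck along $\partial W\subset\C P^{2}$ and follow holomorphic lines, as in \cite{HWZ4}. Our almost complex structures are $G$-invariant and hence not generic, so we argue with linking numbers instead of Fredholm indices. Two invariant lines through the origin break along invariant orbits, and the resulting braids link once. This forces one of the two orbits to be simply covered. Neighboring lines then produce a fast plane, in the sense of \cite{Hr1}, asymptotic to that orbit. In the degenerate case the approximating orbits may converge to a multiple cover, which is what restricts $p$ in Theorem \ref{thm:Sh}. Bennequin's inequality shows that the underlying simple orbit is still in $\Sp$.

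The lower bounds in (B) and (C) follow the idea of \cite{Sh1,HHR} of studying the $U$-curves with no negative ends. For Theorem \ref{thm:upper} we enlarge $\lambda$ away from the binding, by Giroux's deformation \cite{Gi}, until only the binding orbits have small action. We then compute $U$ from holomorphic pages, in the spirit of \cite{ACH,W2}. For disk pages in $S^{3}$ the corresponding inequality follows from Edtmair's embedding theorem \cite{E}. Annular sections bounded by Hopf links were constructed in \cite{HSW}.

Section 2 collects background, and Section 3 contains the lemmas on indices and holomorphic curves. Section 4 treats non-degenerate forms and proves (C). Section 5 proves (A) and (B). Section 6 proves Theorem \ref{thm:upper} and does not depend on Sections 4 and 5.

\section{Preliminaries}

\subsection{Conley--Zehnder index and asymptotics}\label{sec:asymp}
We refer to \cite{HWZ1,HWZ2} for this material. Given a trivialization $\tau$ of $\xi$ along an orbit $\gamma$, let $\rho_{\tau}(\gamma)$ be the rotation number of the linearized flow. Let $\mu_{\tau}(\gamma)$ be the Conley--Zehnder index, extended lower semi-continuously to degenerate orbits. We have $\rho_{\tau}(\gamma^{k})=k\rho_{\tau}(\gamma)$, and $\mu_{\tau}=\lfloor\rho_{\tau}\rfloor+\lceil\rho_{\tau}\rceil$ for non-degenerate orbits. For all orbits, all $n\in\Z$ and all $k\geq1$,
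\begin{equation}\label{eq:iter}
\mu_{\tau}(\gamma)\geq 2n+1\iff\rho_{\tau}(\gamma)>n,\qquad\quad
\mu_{\tau}(\gamma)\geq2\ \Longrightarrow\ \mu_{\tau}(\gamma^{k})\geq 2k.
\end{equation}
On $S^{3}$ and $L(p,p-1)$ we omit $\tau$ when it is a global trivialization. Thus $\lambda$ is dynamically convex if and only if $\rho>1$ for all orbits of $\tilde\lambda$.

An almost complex structure $J$ on the symplectization, with $\R$-coordinate $s$, is \emph{admissible} if it is $\R$-invariant, sends $\partial_{s}$ to $X_{\lambda}$, and restricts to a $d\lambda$-compatible structure on $\xi$. All holomorphic curves below have finite energy, and the contact forms at their ends are non-degenerate up to the relevant action.

Let $P$ be a simple orbit, with coordinates $(t,z)$ inducing $\tau$. For large $|s|$, an end asymptotic to $P^{k}$ meets the level $s$ in a braid around $P$. Its strands are functions $z_{1}(s,t),\dots,z_{k}(s,t)$ of $t\in\R$, which are permuted cyclically by $t\mapsto t+1$. Take two strands of ends of the same sign, where the zero strand of $\R\times P$ is allowed. By Siefring \cite{Si1}, either they coincide or
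\begin{equation}\label{eq:asymp}
z_{i}(s,t)-z_{j}(s,t)=e^{\nu_{ij}s}\big(e_{ij}(t)+o(1)\big).
\end{equation}
Here $e_{ij}$ is a nowhere vanishing eigenfunction of the asymptotic operator of a cover of $P$, with eigenvalue $\nu_{ij}$. Its mean winding number per turn around $P$ is a non-decreasing function $w(\nu_{ij})$ of the eigenvalue. At positive ends $\nu_{ij}<0$ and $w(\nu_{ij})\leq\rho_{\tau}(P)$. At negative ends $\nu_{ij}>0$ and $w(\nu_{ij})\geq\rho_{\tau}(P)$.

In $S^{3}$, let $\zeta,\zeta'$ be the braids of two disjoint embedded ends of the same sign at $P^{k}$ and $P^{k'}$. Counting windings of strands in the global trivialization gives
\begin{equation}\label{eq:braid}
\begin{split}
\lk(\zeta,\zeta')&=kk'\,\slk(P)+\sum_{i\in\zeta',\,j\in\zeta}w(\nu_{ij}),\\
\slk(\zeta)&=k^{2}\,\slk(P)+\sum_{i,j\in\zeta,\ i\neq j}w(\nu_{ij}).
\end{split}
\end{equation}

Let $u$ be a connected curve of positive $d\lambda$-area in a symplectization, and let $w_{\tau}$ denote the total winding number of an end around its orbit. The $\xi$-component of $du$ has only positive zeros, and their number is
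\begin{equation}\label{eq:zeros}
c_{\tau}(u)-\chi(u)+\sum_{\text{positive ends}}w_{\tau}-\sum_{\text{negative ends}}w_{\tau}\ \geq0,
\end{equation}
where $c_{\tau}$ is the relative Chern number of $\xi$ \cite{HWZ1}. There are no zeros exactly when the projection of $u$ to the three-manifold is an immersion transverse to $X_{\lambda}$.

\subsection{Embedded contact homology}
We work over $\Z/2\Z$ and refer to \cite{H3} for details. Let $\lambda$ be non-degenerate and let $J$ be generic and admissible. An orbit set $\alpha=\{(\alpha_{i},m_{i})\}$ is an \emph{ECH generator} if its hyperbolic orbits have multiplicity one. Its action is $A(\alpha)=\sum m_{i}A(\alpha_{i})$. We write $\M^{J}(\alpha,\beta)$ for the set of $J$-holomorphic currents from $\alpha$ to $\beta$. Since $H_{2}(Y)=0$, the ECH index $I$ of such a current depends only on $\alpha$ and $\beta$. For null-homologous orbit sets, $I(\alpha,\beta)=I(\alpha,\emptyset)-I(\beta,\emptyset)$, where
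\[
I(\alpha,\emptyset)=c_{\tau}+Q_{\tau}+\sum_{i}\sum_{k=1}^{m_{i}}\mu_{\tau}(\alpha_{i}^{k})
\]
and $Q_{\tau}$ is the relative self-intersection number. This index is even if all $\alpha_{i}$ are elliptic. A curve $C$ with only positive ends, at $\gamma_{1},\dots,\gamma_{N}$, has Fredholm index $\ind(C)=-\chi(C)+2c_{\tau}(C)+\sum_{j}\mu_{\tau}(\gamma_{j})$.

\begin{prp}[{\cite[\S7]{HT1}, \cite[\S3]{H3}, \cite[Theorem 5.1]{H1}}]\label{prp:ech}
Let $\mathcal{C}\in\M^{J}(\alpha,\beta)$.
\begin{itemize}
\item[(1).] $I(\mathcal{C})\geq0$, with equality only for unions of trivial cylinders.
\item[(2).] Suppose that $\beta=\emptyset$, and that $I(\mathcal{C})=1$, or $I(\mathcal{C})=2$ and $\alpha$ is an ECH generator. Then $\mathcal{C}$ is embedded, $\ind(\mathcal{C})=I(\mathcal{C})$, and the writhe bound is sharp. The multiplicities of the ends are determined by $\alpha$ through the partition conditions.
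\item[(3).] If $\mathcal{C}'$ is a current with no component in common with $\mathcal{C}$, then $I(\mathcal{C}+\mathcal{C}')\geq I(\mathcal{C})+I(\mathcal{C}')+2\,\mathcal{C}\cdot\mathcal{C}'$.
\end{itemize}
\end{prp}

We need two consequences of the partition conditions at an elliptic orbit with rotation number $\rho$. A positive end of multiplicity $k$ satisfies $\gcd(k,\lfloor k\rho\rfloor)=1$. If the total multiplicity is $2$ and $\frac12<\rho<1$, there is only one end.

The complex $\mathrm{ECC}(\lambda)$ is spanned by the null-homologous ECH generators. Its differential $\partial$ counts currents with $I=1$ modulo translation. The chain map $U$ counts currents with $I=2$ through a generic point $(0,y)\in\R\times Y$. Both maps decrease action, and $\ECH^{L}(\lambda)$ is the homology of the subcomplex of action less than $L$. For $\xi_{\mathrm{std}}$ we have $[\emptyset]\neq0$. The number $\cE(Y,\lambda)$ is the infimum of those $L$ for which a cycle $a$ of action less than $L$ satisfies $[Ua]=[\emptyset]$ in $\ECH(\lambda)$. It is finite (see \cite[\S2]{Sh1}).

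\begin{prp}[{\cite{H2}, \cite{HT2}}]\label{prp:spec}
\leavevmode
\begin{itemize}
\item[(1).] The function $f\mapsto\cE(Y,f\lambda_{p,q})$ extends to all $f>0$ as a monotone and $C^{0}$-continuous function.
\item[(2).] For non-degenerate forms $\lambda>\lambda'$ with the same kernel, there are cobordism maps $\ECH^{L}(\lambda)\to\ECH^{L}(\lambda')$, compatible with composition and with increasing $L$. For a constant $\kappa>1$, the map $\ECH^{L}(\lambda)\to\ECH^{L}(\lambda/\kappa)=\ECH^{\kappa L}(\lambda)$ is induced by inclusion.
\end{itemize}
\end{prp}

\subsection{Hopf orbits and adapted open books}
A \emph{Hopf orbit} of $\tilde\lambda$ is a simple unknotted orbit with $\slk=-1$. An orbit of $\tilde\lambda$ is \emph{symmetric} if its image is $G$-invariant. We write $\tilde\gamma\subset S^{3}$ for the preimage of a simple orbit $\gamma\subset Y$.

\begin{lem}\label{lem:lift}
The map $\gamma\mapsto\tilde\gamma$ is a bijection from $\Sp$ to the set of symmetric Hopf orbits.
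\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:lift}]
A $p$-unknotted orbit has order $p$ in $\pi_{1}(Y)$ \cite[\S1.2]{HS}. Its preimage is therefore connected, and it bounds each of the $p$ lifts of the disk, which are embedded. A lift of the push-off of $\gamma^{p}$ has intersection number $\slk(\tilde\gamma)$ with each of these lifts. Hence $\slk(\gamma)=\slk(\tilde\gamma)/p$.

Conversely, suppose that $\tilde\gamma$ is an unknot. The exterior of $\gamma$ is covered by a solid torus. It is thus irreducible with compressible boundary, so it is a solid torus. The boundary of a meridian disk lifts to a longitude of $\tilde\gamma$, and so runs $p$ times along $\gamma$. This shows that $\gamma$ is $p$-unknotted.
\end{proof}

The next lemma is a form of the Schwartzman--Fried criterion for cross sections \cite{F}.

\begin{lem}\label{lem:normal}
Let $\lambda$ be any contact form and $B=\bigcup B_{i}$ a link of simple orbits. Let $\eta$ be a closed $1$-form on $Y\setminus B$ in a primitive integral class, with $\eta(X_{\lambda})>0$. Let $m_{i}$ and $n_{i}$ be its periods on the meridian and the $\tau$-longitude of $B_{i}$. Assume that
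\begin{equation}\label{eq:bdry}
m_{i}>0\quad\text{and}\quad m_{i}\rho_{\tau}(B_{i})+n_{i}>0\quad\text{for all }i.
\end{equation}
Then there is an open book $(B,\theta)$ adapted to $\lambda$ with $[d\theta]=[\eta]$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:normal}]
By Floquet theory there are coordinates near $B_{i}$, inducing $\tau$, in which the linearized flow is $e^{2\pi i\rho t}\exp(tH)$ with $\rho=\rho_{\tau}(B_{i})$. Here either $H=0$, or $2\rho\in\Z$ and $H=\left(\begin{smallmatrix}a&-b\\0&-a\end{smallmatrix}\right)$. In the second case we may conjugate $H$, making $b$ large and positive if $a\neq0$, and $|b|$ small if $a=0$. So we can arrange $d\varphi/dt>\rho-\epsilon$ along the linearized flow, for any given $\epsilon>0$.

Compactify $Y\setminus B$ to a manifold $Y_{B}$ by adding the tori $\{r=0\}$. The flow $\phi^{t}$ of $X_{\lambda}$ extends smoothly, and on the boundary it is given by the linearized flow. Choose a closed form $\eta_{0}$ cohomologous to $\eta$ and equal to $m_{i}d\varphi+n_{i}dt$ near $B_{i}$. By \eqref{eq:bdry}, for small $\epsilon$ we have $\eta_{0}(X_{\lambda})>0$ on a closed collar of $\partial Y_{B}$.

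We claim that $\eta_{0}(X_{\lambda})$ has positive integral for every ergodic invariant probability measure on $Y_{B}$. This is clear for measures on the boundary. Otherwise, write $\eta=\eta_{0}+dh$ and take a generic point of the measure. It returns to a compact subset of $Y\setminus B$ at times $T_{j}\to\infty$, and $h$ is bounded on this subset. The integral of $\eta_{0}(X_{\lambda})$ is therefore the limit of the averages of $\eta(X_{\lambda})$ over $[0,T_{j}]$. This limit is at least the integral of $\min(\eta(X_{\lambda}),1)$, which is positive.

It follows that $\eta_{1}=\frac1T\int_{0}^{T}(\phi^{t})^{*}\eta_{0}\,dt$ is positive on $X_{\lambda}$ everywhere when $T$ is large. Write $\eta_{1}=\eta_{0}+dh_{1}$ with $h_{1}$ smooth on $Y_{B}$. Take a cut-off function $0\leq\chi(r)\leq1$ which is $0$ near $\partial Y_{B}$ and $1$ outside the collar, with $|r\chi'(r)|$ small. Since $dr(X_{\lambda})=O(r)$, the form
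\[
\eta_{0}+d(\chi h_{1})=(1-\chi)\eta_{0}+\chi\eta_{1}+h_{1}d\chi
\]
is positive on $X_{\lambda}$. It equals $d\theta$ for a fibration $\theta:Y_{B}\to\R/\Z$. The fibers are connected because the class is primitive.
\end{proof}

\section{Conley--Zehnder indices and ends of $J$-holomorphic curves}

The first two lemmas concern a non-degenerate form $\tilde\lambda$ on $S^{3}$ and an arbitrary admissible $J$.

\begin{lem}\label{lem:fast}
Let $P$ be a simple orbit with $\slk(P)=-1$. Let $v$ be a connected curve of genus zero and positive $d\tilde\lambda$-area in $\R\times S^{3}$. Suppose that $v$ has exactly one positive end, which is asymptotic to $P$ with winding number at most $1$. Suppose also that the orbits at its negative ends have $\rho>1$. Then $P$ is a Hopf orbit.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:fast}]
Let $w_{+}\leq1$ and $w_{j}\geq2$ be the winding numbers of the positive and negative ends. Inequality \eqref{eq:zeros} reads $(w_{+}-1)-\sum_{j}(w_{j}-1)\geq0$. So $v$ is a plane and $w_{+}=1$. The intersection number of $v$ with $\R\times P$ is $\slk(P)+w_{+}=0$, so $v$ misses $\R\times P$ by positivity of intersections. Thus a longitude of $P$ is null-homotopic in $S^{3}\setminus P$, and $P$ is unknotted by the loop theorem.
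\end{proof}

\begin{lem}\label{lem:simple}
Let $P$ be a simple orbit with $\rho(P)>1$. Let $\zeta,\zeta'$ be the braids of two disjoint embedded negative ends at $P^{k}$ and $P^{k'}$. If $\slk(\zeta)=-1$ and $\lk(\zeta,\zeta')=1$, then $k=1$ or $k'=1$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:simple}]
The exponents in \eqref{eq:asymp} are symmetric and invariant under the shift $t\mapsto t+1$. Letting $s\to-\infty$ in the triangle inequality gives
\begin{equation}\label{eq:ultra}
\nu_{il}\geq\min(\nu_{ij},\nu_{jl}).
\end{equation}
Let $\nu=\nu_{ab}$ be the largest exponent with $a\in\zeta$ and $b\in\zeta'$. Call two strands $i,j$ of $\zeta$ equivalent if $i=j$ or $\nu_{ij}>\nu$. This is an equivalence relation by \eqref{eq:ultra}. It is shift-invariant, so all classes have the same size $m$.

Move each strand of $\zeta$ linearly to the barycenter of its class. The displacement is $o(e^{\nu s})$, while the distance to each strand of $\zeta'$ is at least a constant times $e^{\nu s}$. So $\zeta$ is homotopic in $S^{3}\setminus\zeta'$ to an $m$-fold covered loop. Hence $m$ divides $\lk(\zeta,\zeta')=1$.

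Therefore, for each strand $j\neq a$ of $\zeta$, both $\nu_{aj}$ and $\nu_{bj}$ are at most $\nu_{ab}$. Applying \eqref{eq:ultra} twice gives $\nu_{aj}=\nu_{bj}$. By \eqref{eq:braid} and shift invariance,
\[
\frac1{k'}+\frac1k=\frac{\lk(\zeta,\zeta')}{k'}-\frac{\slk(\zeta)}{k}
=\sum_{j\in\zeta}w(\nu_{bj})-\sum_{j\in\zeta,\ j\neq a}w(\nu_{aj})=w(\nu).
\]
Since $w(\nu)\geq\rho(P)>1$, we cannot have both $k\geq2$ and $k'\geq2$.
\end{proof}

We return to $Y=L(p,q)$. Let $\gamma$ be an orbit of period $T$, not necessarily simple. A lift $z(t)\in\partial W$ satisfies $z(t+T)=gz(t)$, where
\[
g=\mathrm{diag}(e^{2\pi ib_{1}},e^{2\pi ib_{2}})\in G,\qquad b_{1},b_{2}\in(0,1].
\]
The frame $D(t)=\mathrm{diag}(e^{2\pi ib_{1}t/T},e^{2\pi ib_{2}t/T})$ trivializes the flat bundle $(\partial W\times\C^{2})/G$ along $\gamma$. This bundle is the symplectic sum of $\xi$ and the plane framed by the radial and Reeb vector fields. So $D$ determines a homotopy class $\tau_{*}$ of trivializations of $\gamma^{*}\xi$. Consider the condition
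\begin{equation}\label{eq:star}
\mu_{\tau_{*}}(\gamma)\geq-1.
\end{equation}
Index bounds of this kind for convex lens spaces are due to Abreu and Macarini \cite{AM}.

\begin{lem}\label{lem:star}
Every orbit satisfies \eqref{eq:star} if $\lambda$ is strictly convex, or if $\lambda$ is dynamically convex and $q=p-1$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:star}]
Suppose that $\lambda$ is strictly convex. The Reeb flow is generated by the $2$-homogeneous Hamiltonian equal to $1$ on $\partial W$. Its Hessian $S(t)$ along $z(t)$ is positive definite. Let $\Phi_{\sigma}$ solve $\dot\Phi=i\sigma S\Phi$ with $\Phi(0)=\mathrm{id}$. The lower semi-continuous index of the path $D^{-1}\Phi_{\sigma}$ on $[0,T]$ is non-decreasing in $\sigma$. For small $\sigma>0$ it equals $\sum_{j}(2\lfloor-b_{j}\rfloor+1)=-2$. For $\sigma=1$ it equals $\mu_{\tau_{*}}(\gamma)-1$, because the linearized flow preserves the radial and Reeb vector fields. This proves \eqref{eq:star}.

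Suppose that $q=p-1$. Then
\begin{equation}\label{eq:shift}
\mu(\gamma)=\mu_{\tau_{*}}(\gamma)+2(b_{1}+b_{2}),
\end{equation}
where $b_{1}+b_{2}$ is $2$ if $\gamma$ is contractible and $1$ otherwise. Dynamical convexity gives $\mu(\gamma)\geq3$ in the first case. In the second case it gives $p\rho(\gamma)>1$, so $\mu(\gamma)\geq1$ by \eqref{eq:iter}.
\end{proof}

\begin{lem}\label{lem:index}
Let $C$ be a connected curve in $\R\times Y$ with no negative ends, whose positive ends satisfy \eqref{eq:star}. Then $\ind(C)\geq2$. If equality holds, then $C$ has genus zero, $\mu_{\tau_{*}}=-1$ at every end, and the sum of $b_{1}+b_{2}$ over the ends is $2$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:index}]
All sums are over the ends. Along an end, $\det D$ turns by $b_{1}+b_{2}$ relative to the flat connection. Hence $c_{\tau_{*}}(C)=\sum(b_{1}+b_{2})$, and
\[
\ind(C)=2\,\mathrm{genus}(C)-2+2\sum(b_{1}+b_{2})+\sum(\mu_{\tau_{*}}+1).
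\]
The classes of the ends add up to zero in $H_{1}(Y)=G$. So $\sum b_{1}$ and $\sum b_{2}$ are positive integers, and the lemma follows.
\end{proof}

The next lemma is a variant of \cite[Proposition 3.2]{CHP} that allows several ends at one orbit.

\begin{lem}\label{lem:fol}
Let $\lambda$ be non-degenerate and $J$ generic. Let $\alpha=\{(B_{i},m_{i})\}$ be an ECH generator with $I(\alpha,\emptyset)=2$, and put $B=\bigcup B_{i}$. Assume the following.
\begin{itemize}
\item[(1).] There is a connected curve $C\in\M^{J}(\alpha,\emptyset)$ of genus zero, all of whose ends have odd Conley--Zehnder index.
\item[(2).] $\M^{J}(\beta,\emptyset)$ is empty for all orbit sets $\beta$ with $I(\beta,\emptyset)=1$ and $A(\beta)\leq A(\alpha)$.
\end{itemize}
Then the curves in the component $\M_{C}$ of $C$ in its moduli space foliate $\R\times(Y\setminus B)$. An end at $B_{i}^{k}$ has winding number $\lfloor k\rho_{\tau}(B_{i})\rfloor$. Moreover $B$ binds a planar open book adapted to $\lambda$, with multiplicities $m_{i}$ and with pages homeomorphic to $C$.
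\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:fol}]
By Proposition \ref{prp:ech} (2), $C$ is embedded and $\ind(C)=2$. By (1), its normal Chern number $c_{N}=\frac12(\ind(C)-2)$ is zero. This number is the value of \eqref{eq:zeros} when each winding number is replaced by its upper bound $\lfloor k\rho_{\tau}\rfloor$. So these bounds are attained, and the projection of $C$ is transverse to $X_{\lambda}$.

Siefring's adjunction formula \cite{Si2} for the homotopy invariant intersection number reads
\[
C*C=c_{N}+2(\delta+\delta_{\infty})+\sum_{\text{ends}}\big(\gcd(k,\lfloor k\rho_{\tau}\rfloor)-1\big).
\]
Here $\delta$ counts singularities, and $\delta_{\infty}$ measures the failure of the writhe to be maximal. All terms vanish by Proposition \ref{prp:ech} (2) and the partition conditions. Hence distinct curves in $\M_{C}$ are disjoint. They also miss $\R\times B$, since a curve meeting $\R\times B_{i}$ would meet an end of a distant translate of itself. By automatic transversality \cite{HWZ3,W1}, $\M_{C}$ is a surface. Since $c_{N}=0$, its non-zero tangent vectors are nowhere vanishing normal fields. So the curves of $\M_{C}$ foliate an open subset of $\R\times(Y\setminus B)$.

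We claim that $\M_{C}/\R$ is compact. Consider a limit building \cite{BEHWZ}. Its lowest level has no negative ends, so its ECH index is at least $2$ by (2). By Proposition \ref{prp:ech} (1), the other levels consist of branched covers of trivial cylinders. The lowest level then lies in $\M^{J}(\alpha,\emptyset)$, so it is embedded, has Fredholm index $2$, and has the same ends as $C$. By additivity of the Fredholm index, there are no nodes and the upper levels have total Euler characteristic zero. They are therefore unbranched, and the claim follows.

Thus the foliated set is also closed, and it is all of $\R\times(Y\setminus B)$. The projected curves are the fibers of a fibration $Y\setminus B\to\M_{C}/\R\cong\R/\Z$ transverse to $X_{\lambda}$. Let $\eta$ be its differential, with $\eta(X_{\lambda})>0$. Its meridional periods are the $m_{i}$. An end lies in a fiber, so $m_{i}\lfloor k\rho_{\tau}\rfloor+n_{i}k=0$. Since the index of the end is odd, $k\rho_{\tau}\notin\Z$, and \eqref{eq:bdry} follows. Now apply Lemma \ref{lem:normal}. The new pages and $C$ both have fundamental group $\mathrm{Ker}[\eta]$ and $\sum_{i}\gcd(m_{i},n_{i})$ ends, so they are homeomorphic.
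\end{proof}

\section{The non-degenerate cases}
In this section we prove two propositions. Their index assumptions are made only up to a fixed action, so they apply to perturbations of degenerate forms. Fix a form $\lambda_{E}$ on $Y$ coming from an irrational ellipsoid.

\begin{prp}\label{prp:exist}
Let $\lambda$ be non-degenerate, with $W\subset\{\pi|z|^{2}<R\}$. Suppose that all orbits of $\tilde\lambda$ of action at most $R$ have $\rho>1$. Then $\tilde\lambda$ has a symmetric Hopf orbit of action at most $R$.
\end{prp}

\begin{prp}\label{prp:U}
Let $\lambda$ be non-degenerate with $\lambda_{E}<\lambda<\kappa\lambda_{E}$, and let $J$ be generic. Suppose that \eqref{eq:star} holds for all orbits of action at most $\kappa(\cE(Y,\lambda)+1)$. Then there are $\alpha$ and $C$ satisfying the hypotheses of Lemma \ref{lem:fol}, with $A(\alpha)\leq\cE(Y,\lambda)$.
\end{prp}

\subsection{Proof of Proposition \ref{prp:exist}}
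Compactify the ball $\{\pi|z|^{2}<R\}$ to $\C P^{2}$ by adding a line $\ell_{\infty}$ of area $R$. The group $G$ acts on $\C P^{2}$. It fixes the origin $0$ and the points $\infty_{1}=[1:0]$ and $\infty_{2}=[0:1]$ of $\ell_{\infty}$. Put $W_{s}=e^{s/2}W$, and identify $W\setminus\{0\}$ with $(-\infty,0]\times S^{3}$ so that $\partial W_{s}=\{s\}\times S^{3}$.

Choose a $G$-invariant compatible almost complex structure $J$ on $\C P^{2}\setminus\{0\}$ which is admissible on $W\setminus\{0\}$ and standard near $\ell_{\infty}$. Choose also a $G$-invariant compatible structure on $W$ which equals $J$ near $\partial W$. Let $J_{n}$ be its rescaling on $W_{-n}$, extended by $J$ outside. This sequence stretches the neck along $\partial W$.

By Gromov \cite{Gr}, two distinct points lie on a unique \emph{$J_{n}$-line}, that is, a $J_{n}$-holomorphic sphere of degree one. Lines are embedded, and two distinct lines meet exactly once, transversally. No genericity is needed for this.

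\begin{lem}\label{lem:disk}
Let $-n<s<0$. Let $c$ be a circle along which a $J_{n}$-line $L$ meets $\partial W_{s}$ transversally, and let $D(c)\subset L\setminus\ell_{\infty}$ be the disk it bounds. Then $D(c)\subset W_{s}$ and $\slk(c)=-1$. For two disjoint such circles in $\partial W_s$ on distinct lines, $\lk(c,c')=D(c)\cdot D(c')$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:disk}]
Suppose that $D(c)\not\subset W_{s'}$ for some regular value $s'\in(s,0)$. The form $\tilde\lambda$ is positive along the level curves of a holomorphic curve, oriented as the boundary of the lower side. The symplectic form is exact away from $\ell_{\infty}$. So by Stokes' theorem the part of $D(c)$ outside $W_{s'}$ has negative area, which is absurd. Thus $D(c)$ is an embedded holomorphic disk in the ball $W_{s}$. The remaining assertions are the adjunction formula and the description of linking numbers as intersection numbers in the ball.
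\end{proof}

\begin{lem}\label{lem:top}
Let $L_{n}$ be $J_{n}$-lines through a fixed point outside $\ell_{\infty}$. A subsequence converges on compact subsets of $\C P^{2}\setminus\{0\}$ to a connected, somewhere injective, punctured $J$-holomorphic sphere $T$, which meets $\ell_{\infty}$ exactly once. The orbits at its ends have total action at most $R$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:top}]
Let $T$ be the top level of a limit building \cite{BEHWZ}. Each non-constant component closes up at $0$ to a cycle of positive area in $\C P^{2}$, and the total area is $R$. So there is only one such component, and it has degree one. It is not $\ell_{\infty}$, because it passes through the fixed point or meets $\partial W$. Constant components are excluded by stability, since the genus is zero. Finally, $\int_{T\cap\partial W_{s}}\tilde\lambda$ is non-decreasing in $s$, and for $s=0$ it is the area of $T\cap W$.
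\end{proof}

For $i=1,2$, let $L_{i,n}$ be the $J_{n}$-line through $0$ and $\infty_{i}$. It is $G$-invariant by uniqueness. Passing to a subsequence, we obtain $G$-invariant limits $T_{i}$. They are distinct, because they meet $\ell_{\infty}$ at different points.

\begin{cla}\label{cla:neck}
One of $T_{1},T_{2}$ has an end at a simple symmetric orbit $P$ with $\slk(P)=-1$.
\end{cla}
\begin{proof}[\bf Proof of Claim \ref{cla:neck}]
By \eqref{eq:asymp}, for $s_{0}\ll0$ the set $(T_{1}\cup T_{2})\cap W_{s_{0}}$ is a disjoint union of embedded half-cylinders transverse to the levels. For large $n$, Lemma \ref{lem:disk} shows that $L_{i,n}\cap W_{s_{0}}$ is a disjoint union of disks. The disk containing $0$ is $G$-invariant. Along a subsequence its boundary converges smoothly to the braid $\zeta_{i}$ of an end of $T_{i}$. This end is $G$-invariant, so it is asymptotic to $P_{i}^{k_{i}}$ with $P_{i}$ simple and symmetric.

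The two disks meet exactly at $0$. So Lemma \ref{lem:disk} gives $\slk(\zeta_{i})=-1$ and $\lk(\zeta_{1},\zeta_{2})=1$. If $P_{1}\neq P_{2}$, then $k_{1}k_{2}\lk(P_{1},P_{2})=1$, so $k_{1}=k_{2}=1$. If $P_{1}=P_{2}$, then some $k_{i}$ is $1$ by Lemma \ref{lem:simple}. When $k_{i}=1$, \eqref{eq:braid} gives $\slk(P_{i})=\slk(\zeta_{i})=-1$.
\end{proof}

Say that this end belongs to $T_{1}$, and let $\zeta(s)$ be its loop at level $s$. It remains to show that $P$ is unknotted.

Pick $y_{*}\in T_{1}\setminus\ell_{\infty}$ and points $y_{m}\to y_{*}$ outside $T_{1}\cup\ell_{\infty}\cup\{0\}$. Along a diagonal subsequence, the $J_{n}$-lines through $\infty_{1}$ and $y_{m}$ converge to a curve $S_{m}\neq T_{1}$ as in Lemma \ref{lem:top}, for every $m$. These lines meet $L_{1,n}$ only at $\infty_{1}$. Isolated intersections of holomorphic curves persist, so $S_{m}\cap T_{1}=\{\infty_{1}\}$. By Lemma \ref{lem:disk}, if $s\leq s_{0}$ and $S_{m}$ meets $\partial W_{s}$ transversally along an embedded circle $c$, then
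\begin{equation}\label{eq:unlinked}
\lk(c,\zeta(s))=0.
\end{equation}
It follows that \emph{$S_{m}$ has no end at a cover $P^{k}$}. Indeed, by \eqref{eq:braid} the braid $c$ of such an end would satisfy $\lk(c,\zeta(s))\geq-k+k\rho(P)>0$.

Now let $m\to\infty$. A subsequence of $S_{m}$ converges to a building of genus zero, with top level in $\C P^{2}\setminus\{0\}$ and lower levels in $\R\times S^{3}$. As in Lemma \ref{lem:top}, all its orbits have action at most $R$, and its top level is a single somewhere injective curve. This curve passes through $y_{*}$. It must be $T_{1}$, since otherwise $S_{m}$ would meet $T_{1}$ near $y_{*}$.

Every non-constant component of a lower level has a positive end, and so is joined to the connected top level from below. As the genus is zero, there are no nodes, and each such component has exactly one positive end. Follow the end of $T_{1}$ at $P$ downward through trivial cylinders. Since $S_{m}$ has no end at $P$, we reach a component $v$ of positive $d\tilde\lambda$-area whose positive end is at $P$.

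Let $c$ be the loop of $v$ at a high level. It is the smooth limit of circles $c_{m}\subset S_{m}\cap\partial W_{s_{m}}$ with $s_{m}\to-\infty$. Since $\zeta(s_{m})\to P$, \eqref{eq:unlinked} gives $\lk(c,P)=0$. So the positive end of $v$ has winding number $-\slk(P)=1$. By Lemma \ref{lem:fast}, $P$ is a Hopf orbit. This proves Proposition \ref{prp:exist}.\qed

\subsection{Proof of Proposition \ref{prp:U}}
Put $L=\cE(Y,\lambda)+1$. The actions of orbit sets form a discrete set. So there is a cycle $a$, all of whose terms have action at most $\cE(Y,\lambda)$, such that $Ua+\emptyset$ is zero in $\ECH(\lambda)$. Consider the cobordism maps
\[
\ECH^{L}(\lambda)\longrightarrow\ECH^{L}(\lambda_{E})\longrightarrow\ECH^{L}(\lambda/\kappa)=\ECH^{\kappa L}(\lambda).
\]
All orbits of $\lambda_{E}$ are elliptic, so its differential vanishes and $\ECH^{L}(\lambda_{E})$ injects into $\ECH(\lambda_{E})$. Hence the first map kills $[Ua+\emptyset]$. By Proposition \ref{prp:spec} (2), $Ua+\emptyset=\partial b$ for a chain $b$ of action less than $\kappa L$.

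By Lemma \ref{lem:index} and Proposition \ref{prp:ech} (2), there is no current with $I=1$ from an orbit set of action at most $\kappa L$ to $\emptyset$. This gives hypothesis (2) of Lemma \ref{lem:fol}. It also shows that $\emptyset$ does not occur in $\partial b$. So $\emptyset$ occurs in $U\alpha$ for some term $\alpha$ of $a$, and there is an embedded $C\in\M^{J}(\alpha,\emptyset)$ with $I(C)=\ind(C)=2$. By Lemma \ref{lem:index}, $C$ is connected, has genus zero, and has ends of odd index.\qed

\begin{proof}[\bf Proof of Theorem \ref{thm:main} (C)]
Rescale $\lambda_{E}$ so that $\lambda_{E}<\lambda<\kappa\lambda_{E}$ for some $\kappa$. Lemma \ref{lem:star}, Proposition \ref{prp:U} and Lemma \ref{lem:fol} give a planar open book adapted to $\lambda$ of area at most $\cE(Y,\lambda)$. By Theorem \ref{thm:upper}, every such open book has area at least $\cE(Y,\lambda)$.
\end{proof}

\section{Passing to degenerate cases}
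Throughout this section $\lambda$ is dynamically convex, and $\lambda_{n}$ are non-degenerate forms with kernel $\xi_{\mathrm{std}}$ converging to $\lambda$ in $C^{\infty}$. By the Arzel\`a--Ascoli theorem, a sequence of orbits of $\lambda_{n}$ with bounded action has a subsequence converging to an orbit of $\lambda$. The index is lower semi-continuous. So dynamical convexity, and \eqref{eq:star} when it holds for $\lambda$, hold for $\lambda_{n}$ up to any given action once $n$ is large.

\begin{lem}\label{lem:limit}
Suppose that Hopf orbits $P_{n}$ of $\tilde\lambda_{n}$ converge to $P^{k}$, where $P$ is a simple orbit of $\tilde\lambda$. Then $P$ is a Hopf orbit.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:limit}]
For large $n$, $P_{n}$ is a closed $k$-braid in a tubular neighborhood of $P$. If $P$ were knotted, the boundary of this neighborhood would be an incompressible torus in the complement of the unknot $P_{n}$. Hence $P$ is unknotted.

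Let $e$ be the writhe of the braid in the Seifert framing of $P$. Then $-1=\slk(P_{n})=k\,\slk(P)+e$. Since $P$ is unknotted, the usual closure of the braid is $P_{n}$, and Bennequin's inequality \cite{Be} gives $e-k\leq-1$. Therefore $\slk(P)\geq-1$. Bennequin's inequality for $P$ itself gives $\slk(P)\leq-1$.
\end{proof}

\subsection{Case of general $L(p,q)$}
\begin{proof}[\bf Proof of Theorem \ref{thm:main} (A)]
For large $n$, Proposition \ref{prp:exist} gives symmetric Hopf orbits $P_{n}$ of $\tilde\lambda_{n}$ with $\limsup A(P_{n})\leq\pi\max f$. A subsequence converges to a cover of a simple symmetric orbit $P$. By Lemmas \ref{lem:limit} and \ref{lem:lift}, $P=\tilde\gamma_{1}$ for some $\gamma_{1}\in\Sp$, and $pA(\gamma_{1})\leq\pi\max f$.

The second orbit is found as in \cite{HWZ2,HS}. The return map of a page given by Theorem \ref{thm:HS} preserves a finite area form on an open disk. It has a fixed point by Brouwer's translation theorem. Let $\gamma_{2}$ be the corresponding orbit. The lifted pages are global surfaces of section bounded by $P$, and $\tilde\gamma_{2}$ meets each of them exactly once. So $\tilde\gamma_{2}$ is connected and forms a positive Hopf link with $P$. By \cite[Theorem 1.8]{Hr2}, a fixed point of the return map of a disk-like global surface of section in a dynamically convex $S^{3}$ gives a Hopf orbit. Hence $\gamma_{2}\in\Sp$.
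\end{proof}

\subsection{Case of $L(p,p-1)$}
Now let $q=p-1$. Rational linking numbers in $Y$ are $1/p$ times the linking numbers of the preimages. Let $\gamma^{+}$ denote the push-off of $\gamma$ by a global non-vanishing section of $\xi$. If $\gamma_1\neq\gamma_2$ are simple orbits with connected preimages, then
\begin{equation}\label{eq:push}
p\,\lk(\gamma_{1}^{+},\gamma_{1}+\gamma_{2})=\slk(\tilde\gamma_{1})+\lk(\tilde\gamma_{1},\tilde\gamma_{2}).
\end{equation}
Theorem \ref{thm:main} (B) is the combination of the next two propositions.

\begin{prp}\label{prp:Bupper}
We have $\cE(Y,\lambda)\leq pA(\gamma)$ for every $\gamma\in\Sp$, and $\cE(Y,\lambda)\leq A(\gamma_{1})+A(\gamma_{2})$ for every Hopf link.
\end{prp}
\begin{proof}[\bf Proof of Proposition \ref{prp:Bupper}]
For $\gamma\in\Sp$, let $\eta_{\gamma}$ be the differential of the fibration in Theorem \ref{thm:HS}. It is positive on $X_{\lambda}$ and represents the primitive class $p\,\lk(\cdot,\gamma)$. Its periods satisfy $m=p$ and
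\[
m\rho_{\tau}(\gamma)+n=\rho(\tilde\gamma)+\slk(\tilde\gamma)=\rho(\tilde\gamma)-1>0.
\]
So Lemma \ref{lem:normal} gives an adapted open book of area $pA(\gamma)$.

For a Hopf link, the right side of \eqref{eq:push} vanishes. The class $[\gamma_{1}]$ generates $H_{1}(Y)$ and the linking form is non-degenerate, so
\begin{equation}\label{eq:null}
[\gamma_{1}]+[\gamma_{2}]=0.
\end{equation}
Hence $\eta=(\eta_{\gamma_{1}}+\eta_{\gamma_{2}})/p$, which represents $\lk(\cdot,\gamma_{1}+\gamma_{2})$, is integral, with $m_{1}=m_{2}=1$. Both summands contribute positively to the second expression in \eqref{eq:bdry}. So Lemma \ref{lem:normal} gives an adapted open book of area $A(\gamma_{1})+A(\gamma_{2})$.

In both cases the complement of the binding has virtually abelian fundamental group. So the pages are disks or annuli, and Theorem \ref{thm:upper} applies.
\end{proof}

\begin{prp}\label{prp:Blower}
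At least one of the following exists.
\begin{itemize}
\item[(1).] An orbit $\gamma\in\Sp$ with $\mu(\gamma)=1$ and $pA(\gamma)\leq\cE(Y,\lambda)$.
\item[(2).] A Hopf link with $\mu(\gamma_{1})=\mu(\gamma_{2})=1$ and $A(\gamma_{1})+A(\gamma_{2})\leq\cE(Y,\lambda)$.
\end{itemize}
\end{prp}
\begin{proof}[\bf Proof of Proposition \ref{prp:Blower}]
Rescale $\lambda_{E}$ and fix $\kappa$ with $\lambda_{E}<\lambda<\kappa\lambda_{E}$. By Lemma \ref{lem:star}, Proposition \ref{prp:U} applies to $\lambda_{n}$ for large $n$. It gives $\alpha_{n}$ and $C_{n}$ with $\limsup A(\alpha_{n})\leq\cE(Y,\lambda)$. By Lemma \ref{lem:index} and \eqref{eq:shift}, $C_{n}$ is a plane whose end has $\mu=3$, or a cylinder whose two ends have $\mu=1$. We pass to a subsequence of one type.

\emph{Planes.} The embedded plane $C_{n}$ lifts to $p$ disjoint embedded planes in $\R\times S^{3}$. Let $P_{n}$ be the asymptotic orbit of one of them. Since $\mu(P_{n})=3$, it is simple: a multiple cover would have $\rho>2$. The adjunction formula gives $\slk(P_{n})=-1$, and the end has winding number at most $1$. So $P_{n}$ is a Hopf orbit by Lemma \ref{lem:fast}. The lifts are disjoint, so for each $g\in G$ either $gP_{n}=P_{n}$ or $\lk(P_{n},gP_{n})=0$.

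A subsequence of $P_{n}$ converges to an orbit $P$ with $\mu(P)\leq3$. It is again simple, hence a Hopf orbit. By \cite[Theorem 1.7]{Hr2}, $P$ bounds a global surface of section, so it links positively with every other orbit. If $gP\neq P$, we would have $\lk(P,gP)=0$. So $P$ is symmetric, and $P=\tilde\gamma$ with $\gamma\in\Sp$ and $pA(\gamma)\leq\cE(Y,\lambda)$. Since $\rho(\gamma)>0$ and $\mu(\gamma^{p})\leq3<2p$, \eqref{eq:iter} gives $\mu(\gamma)=1$.

\emph{Cylinders.} An end of multiplicity $k$ at an elliptic orbit has $\lfloor k\rho\rfloor=0$, so $k=1$ by the partition conditions. Hyperbolic orbits have multiplicity one in $\alpha_{n}$. If both ends were at one orbit, its double cover would be contractible, so $\frac12<\rho<1$. The partition conditions exclude this as well. So the ends are at distinct simple orbits $\gamma_{1,n}$ and $\gamma_{2,n}$.

By Lemma \ref{lem:fol}, these orbits bind an open book with annular pages, so their exterior is $T^{2}\times[0,1]$. They are thus the cores of a Heegaard splitting of genus one. Their preimages are connected and form a Hopf link in $S^{3}$, with linking number $\pm1$. The ends have winding number $0$, so $\gamma_{i,n}^{+}$ can be taken in a page. By \eqref{eq:push}, $\slk(\tilde\gamma_{i,n})=-\lk(\tilde\gamma_{1,n},\tilde\gamma_{2,n})$. Bennequin's inequality forces $\slk=-1$ and $\lk=1$. So $\gamma_{1,n},\gamma_{2,n}$ is a Hopf link of $\lambda_{n}$.

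Along a subsequence, $\gamma_{i,n}\to\gamma_{i}^{k_{i}}$ with $\gamma_{i}$ simple, and
\[
k_{1}A(\gamma_{1})+k_{2}A(\gamma_{2})\leq\cE(Y,\lambda).
\]
By Lemmas \ref{lem:limit} and \ref{lem:lift}, $\gamma_{i}\in\Sp$. Since $\rho(\gamma_{i})>0$ and $\mu(\gamma_{i}^{k_{i}})\leq1$, \eqref{eq:iter} gives $\mu(\gamma_{i})=1$. If $\gamma_{1}\neq\gamma_{2}$, then $k_{1}k_{2}\lk(\tilde\gamma_{1},\tilde\gamma_{2})=1$. So $k_{1}=k_{2}=1$, the limit is a Hopf link, and (2) holds. If $\gamma_{1}=\gamma_{2}$, then $p$ divides $k_{1}+k_{2}$, by \eqref{eq:null} for the links $\gamma_{1,n},\gamma_{2,n}$. In this case (1) holds.
\end{proof}

\section{Construction of a holomorphic page}
In this section we prove Theorem \ref{thm:upper}. Let $(B,\theta)$ be a planar open book adapted to $\lambda$. Fix numbers $a_{i}>A(B_{i})$ and put $L=\sum_{i}m_{i}a_{i}$. It suffices to show that $\cE(Y,\lambda)\leq L$.

Near $B_{i}$ we use the coordinates $(t,x,\varphi)$, where $x=r^{2}$. Note that $x\,d\theta$ is smooth across $B_{i}$. Put $d_{i}=\gcd(m_{i},n_{i})$ and $k_{i}=m_{i}/d_{i}$. The page $\Sigma=\theta^{-1}(0)$ has $d_{i}$ ends at $B_{i}$, each with coordinates $x$ and $t\in\R/k_{i}\Z$.

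We first choose a $1$-form $\varpi$ on $\Sigma$. Take a Stein domain $(\Sigma_{0},j,s)$ whose interior is diffeomorphic to $\Sigma$, with Liouville form $\varpi=-ds\circ j$. Multiply $s$ by a small constant, and attach Liouville collars until each boundary circle corresponding to $B_{i}$ has length $k_{i}a_{i}$. We may identify the interior of the result with $\Sigma$, preserving orientation, so that $\varpi=(a_{i}-x)dt$ near $B_{i}$.

Next we extend $\varpi$ to $Y$. Pull it back by local trivializations of $\theta$ which preserve $x$ and $t$ near $B$. Patch the results by a partition of unity in $\theta$, leaving the form on $\Sigma$ unchanged, and add a cut-off of $x\,d\theta$. This gives a smooth $1$-form $\Lambda_{1}$ on $Y$ such that
\[
\Lambda_{1}|_{\Sigma}=\varpi,\qquad d\theta\wedge d\Lambda_{1}>0\ \text{ on }Y\setminus B,\qquad\Lambda_{1}=(a_{i}-x)dt+x\,d\theta\ \text{ near }B_{i}.
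\]
Put $\Lambda_{\sigma}=(1-\sigma)\lambda+\sigma\Lambda_{1}$ for $\sigma\in[0,1]$. Then $d\theta\wedge d\Lambda_{\sigma}>0$ on $Y\setminus B$.

Along $B_{i}$, the forms $d\Lambda_{\sigma}$ and $dx\wedge d\theta$ are positive multiples of $dx\wedge d\varphi$, and $(\Lambda_{1}-\lambda)(\partial_{t})=a_{i}-A(B_{i})>0$. So there is a neighborhood $N=\{x\leq\delta\}$ of $B$ on which the formula for $\Lambda_{1}$ holds and, for all $\sigma$,
\begin{equation}\label{eq:pos}
\Lambda_{\sigma}\wedge dx\wedge d\theta>0,\quad(\Lambda_{1}-\lambda)\wedge dx\wedge d\theta>0,\quad(\Lambda_{1}-\lambda)\wedge d\Lambda_{\sigma}>0.
\end{equation}
Let $h(x)$ be non-decreasing, equal to $x$ near $0$, and constant for $x\geq\delta/2$. Extend $h$ to $Y$ as a constant. For $K>0$ put
\[
\Theta=h\,d\theta,\qquad\lambda'=\Lambda_{1}+K\Theta.
\]

\begin{lem}\label{lem:inflate}
For large irrational $K$, the following hold.
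\begin{itemize}
\item[(1).] $\lambda'$ is a contact form, and $\psi^{*}\lambda'=F\lambda$ for a diffeomorphism $\psi$ and a function $F>1$. In particular, $\cE(Y,\lambda)\leq\cE(Y,\lambda')$.
\item[(2).] Each $B_{i}$ is an elliptic orbit of $\lambda'$ of action $a_{i}$. Its rotation number in the trivialization $\tau$ given by the coordinates is $\rho_{i}=\big((1+K)^{-1}-n_{i}\big)/m_{i}$.
\item[(3).] Every orbit of $\lambda'$ of action at most $L+2$ covers some $B_{i}$.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:inflate}]
Consider $\Gamma_{\sigma}=\Lambda_{\sigma}+\sigma K\Theta$. Since $\Theta\wedge d\Theta=0$,
\begin{align*}
\Gamma_{\sigma}\wedge d\Gamma_{\sigma}&=\Lambda_{\sigma}\wedge d\Lambda_{\sigma}+\sigma K\,(\Theta\wedge d\Lambda_{\sigma}+\Lambda_{\sigma}\wedge d\Theta),\\
\partial_{\sigma}\Gamma_{\sigma}\wedge d\Gamma_{\sigma}&=(\Lambda_{1}-\lambda)\wedge d\Lambda_{\sigma}+K\,\Theta\wedge d\Lambda_{\sigma}+\sigma K\,(\Lambda_{1}-\lambda)\wedge d\Theta.
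\end{align*}
In the first line, the bracket is positive on all of $Y$ by \eqref{eq:pos}, and the first term is positive for small $\sigma$. In the second line, the first term is positive on $N$, the second is positive off $B$, and the third is non-negative. So for large $K$ both lines are positive for all $\sigma$.

Gray's theorem now gives an isotopy with $\psi_{\sigma}^{*}\Gamma_{\sigma}=F_{\sigma}\lambda$ and $\partial_{\sigma}\log F_{\sigma}=(\partial_{\sigma}\Gamma_{\sigma})(X_{\Gamma_{\sigma}})\circ\psi_{\sigma}$. This derivative is positive by the second line, which proves (1).

On $N$ we have $\lambda'=(a_{i}-x)dt+g(x)d\theta$, where $g=x+Kh$. The Reeb flow preserves $x$ and satisfies $d\theta/dt=1/g'(x)$. This gives (2). An orbit in $N\setminus B$ makes at least one turn in $\theta$, so its action is at least
\[
(a_{i}-x)g'+g\geq K\min_{[0,\delta]}\big((a_{i}-x)h'+h\big),
\]
and this minimum is positive. Outside $N$ we have $d\lambda'=d\Lambda_{1}$, so the Reeb direction does not depend on $K$. There the action of one turn in $\theta$ is at least $Kh(\delta)$ minus a constant. This proves (3).
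\end{proof}

Fix such a $K$ with $K>2\max_{i}m_{i}$. Let $\alpha=\{(B_{i},m_{i})\}$ and $\alpha^{2}=\{(B_{i},2m_{i})\}$.

\begin{lem}\label{lem:page}
For some $\lambda'$-admissible $J$, the page $\Sigma$ is the projection of an embedded curve $C\in\M^{J}(\alpha,\emptyset)$. Moreover $\ind(C)=I(\alpha,\emptyset)=2$ and $I(\alpha^{2},\emptyset)=4$.
\end{lem}
\begin{proof}[\bf Proof of Lemma \ref{lem:page}]
We have $\lambda'|_{\Sigma}=\varpi$ and $d\varpi>0$. So projection along $X_{\lambda'}$ identifies $T\Sigma$ with $\xi'=\mathrm{Ker}\lambda'$ over $\Sigma$. Under this identification a complex structure $J$ on $\xi'$ gives a complex structure $j$ on $\Sigma$. The graph of a function $s:\Sigma\to\R$ is $J$-holomorphic exactly when $ds=\varpi\circ j$.

Near $B$, let $J$ be the pull-back of $i$ under the projection of $\xi'$ to the $z$-plane. It is invariant under translations of $t$ and $\varphi$. We have $\partial_{x}\in\xi'$, and both $J\partial_{x}$ and $X_{\lambda'}$ are tangent to the tori $\{x=\mathrm{const}\}$. Hence $\varpi\circ j=b(x)dx$ on the ends of $\Sigma$, where $b<0$ and $xb(x)$ has a negative limit as $x\to0$.

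Extend $s$ from $\Sigma_{0}$ over the collars so that $ds\wedge\varpi>0$ there, and $ds=b(x)dx$ for small $x$. On the collars, the equation $ds=\varpi\circ j$ determines a complex structure $j$. It agrees with the structures already given on $\Sigma_{0}$ and near $B$. This defines $J$ along $\Sigma$, and we extend it arbitrarily to a compatible structure on $\xi'$. The graph of $s$ is the required curve $C$. It has $d_{i}$ positive ends at $B_{i}^{k_{i}}$, each with winding number $-n_{i}/d_{i}$.

Since $\Sigma$ is transverse to the flow, \eqref{eq:zeros} gives $c_{\tau}=\chi(\Sigma)+\sum_{i}n_{i}$. Two pages are disjoint, and their braids around $B_{i}$ have linking number $-m_{i}n_{i}$ with respect to $\tau$. So $Q_{\tau}=\sum_{i}m_{i}n_{i}$. The choice of $K$ gives $\mu_{\tau}(B_{i}^{l})=2\lfloor-ln_{i}/m_{i}\rfloor+1$ for $l\leq2m_{i}$. The fractional parts of $-ln_{i}/m_{i}$ for $1\leq l\leq m_{i}$ add up to $(m_{i}-d_{i})/2$. Hence, for $e=1,2$,
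\[
\sum_{l=1}^{em_{i}}\mu_{\tau}(B_{i}^{l})=-e^{2}m_{i}n_{i}-en_{i}+ed_{i}.
\]
Adding $e\,c_{\tau}+e^{2}Q_{\tau}$ and using that $\Sigma$ is planar, we obtain
\[
I(\alpha^{e},\emptyset)=e\Big(\chi(\Sigma)+\sum_{i}d_{i}\Big)=2e.
\]
Similarly $\ind(C)=-\chi(\Sigma)+2c_{\tau}+\sum_{i}(d_{i}-2n_{i})=2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
The curve $C$ is embedded, has genus zero and index $2$, and has only elliptic ends. It is therefore regular by automatic transversality \cite{W1}. So it persists when we replace $(\lambda',J)$ by a nearby pair $(\lambda'',J'')$, with $\lambda''$ non-degenerate and $J''$ generic. We keep the names $B_{i}$, $\alpha$ and $C$ for the perturbed objects. The indices in Lemma \ref{lem:page} do not change. Every orbit of $\lambda''$ of action at most $L+1$ covers one of the elliptic orbits $B_{i}$.

All null-homologous orbit sets of action at most $A(\alpha)$ thus have even ECH index. Hence $\partial\alpha=0$, and Lemma \ref{lem:fol} applies to $C$. For a generic $y\in Y$, exactly one curve $C_{y}\in\M_{C}$ passes through $(0,y)$.

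Let $\mathcal{C}\in\M^{J''}(\alpha,\beta)$ be any current through $(0,y)$ with $I(\mathcal{C})=2$. Then $I(\beta,\emptyset)=0$, so
\[
I(\mathcal{C}+C_{y})=I(\alpha^{2},\beta)=4=I(\mathcal{C})+I(C_{y}).
\]
The two currents meet at $(0,y)$. By Proposition \ref{prp:ech} (3), $C_{y}$ must be a component of $\mathcal{C}$. It uses all of $\alpha$, so $\mathcal{C}=C_{y}$.

Therefore $U\alpha=\emptyset$, and $\cE(Y,\lambda'')\leq A(\alpha)$. Letting $\lambda''\to\lambda'$ and using Lemma \ref{lem:inflate} (1), we conclude that $\cE(Y,\lambda)\leq\cE(Y,\lambda')\leq L$.
\end{proof}

\end{document}
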